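# Can mass splittings hide multistate dark matter annihilation from the cosmic microwave background?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cirelli and Cline found that dark matter (DM) in a doublet or triplet of a hidden SU(2) could marginally explain the cosmic ray lepton excesses, for mass $M\cong800$ GeV and gauge boson masses $\mu\lesssim200$ MeV. To test this against the cosmic microwave background (CMB), one must relate the Sommerfeld enhancement $S$ in the Galaxy to its value at zero velocity. That relation has been known analytically only for two states with an off-diagonal coupling. We derive it for both SU(2) models, with independent mass splittings. In the usual approximation of a potential with an exponential tail, of slope $\nu\sim\mu$, we prove an exact momentum-space sum rule. For the triplet it gives $S(0)\ge\frac{8\pi^2}{3}\big(\frac12-\frac{\sqrt2}{8}\big)\alpha_gM/\nu$, within 3% of the best possible bound. It also bounds the Galactic average of $S$ from above, with all resonances included. The proposed models exceed the Planck limit by at least a factor of 11 (triplet) or 8 (doublet), for any halo profile. For any gauge coupling and abundance, direct annihilation in the smooth halo falls short of the lepton signal by a factor of about 3 or more, growing to 30 for $\mu\sim50$ MeV.

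## I. Introduction

PAMELA, Fermi and AMS-02 have measured more high-energy $e^\pm$ than conventional propagation models predict [1]. A TeV-scale DM multiplet coupled to light hidden gauge bosons could supply them, since the bosons both enhance the annihilation rate and decay to leptons [2,3]. Ref. [4] confronted the SU(2) doublet and triplet models with gamma ray and CMB data, and found a narrow allowed window. It requires $M\cong800$ GeV, $\mu\lesssim200$ MeV, a shallow halo profile, and an annihilating fraction $1/f=0.14$–$0.4$ of the DM.

Planck has since excluded the required cross section, unless annihilation is weaker at recombination than in the Galaxy [5,6]. For multistate DM this proviso has to be checked. With two states, $S$ at the inelastic threshold can be twice $S(0)$ [7], and we show below that for the triplet it can be five times $S(0)$. Interference between channels can also produce deep dips in $S$ [8].

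The closest earlier result is that of Finkbeiner *et al.* [9]. From Slatyer's formula [7] they obtained $S(0)>\pi^2\alpha_gM/\nu$, and an upper bound on the Galactic enhancement for $Mv\gg\nu$. That formula relies on an exactly solvable problem with two states and no diagonal potential [7,10]. Neither SU(2) model is of this form. Ref. [4] applied the two-state formula to the triplet and noted that this step remained to be checked. General multistate systems are treated numerically, one mass spectrum at a time [11].

In the present work we follow the strategy of ref. [9], but replace the exact solution by inequalities that hold for every spectrum. The new ingredient is a sum rule for the coupled equations. Together with analyticity, it forces the ground state to carry a fixed minimum share of the wave function at every momentum. No choice of splittings can then decouple the ground state from the attractive channel.

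Like refs. [4,7,9], we use a common mediator mass and approximate the outer part of the Yukawa potential by an exponential. Our bounds on $S$ involve no further approximation.

Section II defines the models. Section III presents the sum rule and the bounds on $S$, and section IV applies them to the CMB. We discuss their scope in section V. Four appendices give the matching calculation (A) and the proofs (B–D).

## II. Particle physics models

### A. Coupled-channel potential

Gauge boson exchange mixes a ground-state pair with pairs of excited states. The $N$-component $s$-wave function obeys

$$u''+\Big[k^2-D+A\,\alpha_gM\,\frac{e^{-\mu r}}{r}\Big]u=0. \tag{1}$$

Here $k=Mv_{\rm rel}/2$ and $D={\rm diag}(0,\Delta_2,\dots,\Delta_N)$, with $\Delta_j=2M\delta M_j>0$. The group generators give

$$A_{\rm doublet}=\frac14\begin{pmatrix}1&2\\2&1\end{pmatrix},\qquad 
A_{\rm triplet}=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix} \tag{2}$$

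for the pairs $\chi_j\bar\chi_j$ and $\chi_j\chi_j$ respectively. The model of ref. [7] has $A=\sigma_x$.

Our argument covers any real symmetric invertible $A$ that has exactly one positive eigenvalue $\lambda$ and satisfies

$$a\equiv A_{11}\ge0,\qquad \gamma\equiv-(A^{-1})_{11}\ge0 .$$

The results are expressed through

$$h=\frac{a+\sqrt{(A^2)_{11}}}{2},\qquad d=1-\gamma(h-a),\qquad \beta=\frac{d}{1+\sqrt{1-ad/h}}, \tag{3}$$

and we require $d>0$.

Let $\mathbf e_+$ be the attractive unit eigenvector. The repulsive components are exponentially small at the origin, so $S=c\,|\mathbf e_+\!\cdot u'(0)|^2$ for an incident wave $\sin(kr)/k$ in channel 1. The amplitude for the visible final state $B_2B_2$ is proportional to $u_1'(0)+u_2'(0)$ for the doublet and to $u_1'(0)+u_3'(0)$ for the triplet. This fixes $c$:

| model | $\lambda$ | $c$ | $a$ | $\gamma$ | $h$ | $\beta$ |
|---|---|---|---|---|---|---|
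| $\sigma_x$ | 1 | 2 | 0 | 0 | $1/2$ | $1/2$ |
| doublet | $3/4$ | 2 | $1/4$ | $4/3$ | $(1+\sqrt5)/8$ | $0.463$ |
| triplet | 2 | $4/3$ | 0 | $1/2$ | $1/\sqrt2$ | $\frac12-\frac{\sqrt2}{8}=0.323$ |

### B. Relic density

We adopt the thermal relation of ref. [4]. It is $\alpha_g=0.031\sqrt f\,(M/{\rm TeV})$ for the triplet, with coefficient $0.077$ for the doublet. The signal is the same as if all the DM annihilated with cross section $\mathcal B\times3\times10^{-26}$ cm$^3$/s, where

$$\mathcal B=b_{11}S/f. \tag{4}$$

For the $B_2B_2$ final state, $b_{11}=8/7$ (triplet) or $4/9$ (doublet) [4].

## III. Sommerfeld enhancement for arbitrary mass splittings

### A. Reduction to a reflection amplitude

Let $r_0$ be the radius where $\alpha_gMe^{-\mu r}/r=\mu^2$. At $r=r_0+x/\mu$ this function equals $\mu^2e^{-x}/(1+x/\mu r_0)$. It therefore becomes a pure exponential as $\alpha_gM/\mu\to\infty$, while the interior can be treated by WKB.

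At finite $\alpha_gM/\mu$ the corrections are largely absorbed by using an effective slope $\nu$ in place of $\mu$. This approximation applies for $v\ll\alpha_g$ and $\delta M_j\lesssim\alpha_g\mu$ [7]. For $M=800$ GeV, $\mu\le200$ MeV and $\delta M\le1$ MeV, the prescription of refs. [4,7] gives $\nu\lesssim300$ MeV.

In units $\nu=1$, with $z=k^2$, the equation in the tail is

$$\psi''+\big(z-D+Ae^{-x}\big)\psi=0,\qquad -\infty<x<\infty. \tag{5}$$

Define $p=\sqrt\lambda\,e^{-x/2}$ and $\varphi=2p$. We need the solution that is outgoing or decaying at $x\to+\infty$ and satisfies

$$\psi\to\mathbf e_+\,p^{-1/2}\big(e^{-i\varphi}+R\,e^{i\varphi}\big),\qquad x\to-\infty. \tag{6}$$

It describes a wave that leaves the interior and is reflected by the tail with amplitude $R(z)\equiv e^{2i\Theta(z)}$. Appendix A shows that, in physical units,

$$S(k)\le\frac{\pi c\lambda\alpha_gM}{k}\,\frac{1-|q|^2}{|1-q|^2},\qquad q=-e^{2i\theta_0}R, \tag{7}$$

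with equality below the first inelastic threshold. The real constant $\theta_0$ is the WKB phase of the interior, which fixes the positions of the resonances. Our bounds hold for every value of it.

### B. A momentum-space sum rule

Let $\hat\psi(s)=\int e^{-sx}\psi\,dx$. For every negative energy $z=-\kappa^2$ and every real momentum $\xi$, we prove in appendix B that

$$\sum_j(\xi^2+\kappa^2+\Delta_j)\,|\hat\psi_j(i\xi)|^2=4\pi. \tag{8}$$

The central result, proved in appendix C, is that the ground-state share of this sum can never be small:

$$F(i\xi)\equiv\frac{\xi^2+\kappa^2}{4\pi}\,|\hat\psi_1(i\xi)|^2\ \ge\ \beta\qquad\text{for all }\xi,\ \kappa,\ \Delta_j. \tag{9}$$

As in Wigner's time-delay relation [12], $4\Theta'(z)=\int|\psi|^2dx$ for $z<0$. Parseval's theorem, with (8) and (9), then gives

$$\frac{\pi\beta}{2\kappa}\le\Theta'(-\kappa^2)\le\frac{\pi}{2\kappa}. \tag{10}$$

Appendix B also shows that $R$ has no zeros for ${\rm Im}\,z>0$, and that there

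$$\pi\,{\rm Re}\sqrt{z-\Delta_{\max}}\ \le\ {\rm Im}\,\Theta(z)\ \le\ \pi\,{\rm Re}\sqrt z. \tag{11}$$

### C. Lower bound at zero velocity

The potential in (5) decays exponentially and $\Delta_j>0$. The outgoing and decaying solutions can therefore be chosen analytic in $k$ near $k=0$. Since $R$ is a ratio of determinants built from them, it is meromorphic there. It has unit modulus on the positive imaginary $k$ axis, so it is regular and nonzero at $k=0$.

Thus $\Theta=\Theta(0)+i\pi\omega k+O(k^2)$, and (10) requires $\beta\le\omega\le1$. For small real $k$ we have $1-|q|^2\simeq4\pi\omega k$ and $|1-q|\le2$. Eq. (7) is an equality in this range, and yields

$$\boxed{\,S(0)\ \ge\ \pi^2c\lambda\beta\,\frac{\alpha_gM}{\nu}\,} \tag{12}$$

for all mass splittings.

### D. Upper bound on the velocity average

A Maxwellian distribution $\propto e^{-v^2/v_0^2}$ gives relative momenta distributed as $e^{-k^2/k_0^2}$, with $k_0=Mv_0/\sqrt2$. The function $S(k)$ may have narrow resonances below each excited threshold. In appendix D we avoid them by moving the average to complex energies, where (10) keeps $|q|$ away from 1. The result is

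$$\langle S\rangle\le\frac{2\sqrt\pi\,c\lambda\alpha_gM}{k_0}\Big(1+C\frac{\nu^2}{k_0^2}\Big). \tag{13}$$

In general one can take $C=2/(3\beta^2)$, and $C=3.3$ suffices for all three models in the table. Truncating the distribution at $v_{\rm esc}\ge2.2\,v_0$ raises the bound by less than 5%, through the normalization.

The gauge coupling cancels between (12) and (13):

$$\boxed{\,\frac{\langle S\rangle}{S(0)}\ \le\ \frac{2}{\pi^{3/2}\beta}\,\frac{\nu}{k_0}\Big(1+C\frac{\nu^2}{k_0^2}\Big)\,} \tag{14}$$

### E. Limiting cases

For $A=\sigma_x$, appendix C gives $F\equiv\frac12$. The sum rule then determines both components, so that $\Theta=\frac{i\pi}{2}(k_1+k_2)+{\rm const}$, with $k_j=\sqrt{z-\Delta_j}$. Below threshold, (7) becomes

$$S=\frac{2\pi\alpha_gM}{k}\,\frac{\sinh(\pi k/\nu)}{\cosh(\pi k/\nu)-\cos\big(\pi\sqrt{\Delta_2-k^2}/\nu+{\rm const}\big)}.$$

This reproduces the formula of ref. [7], and (12) reduces to the bound of ref. [9].

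Next let all $|k_j|\ll1$. At leading order $\psi\propto\mathbf e_+J_0(\varphi)$ inside the potential, and $\psi_j\propto(\mathbf e_+)_je^{ik_jx}$ outside it. The attractive component has the logarithmic derivative of a single channel with momentum $\sum_j(\mathbf e_+)_j^2k_j$. By (11), a single channel has $\Theta=i\pi k+{\rm const}$. Hence

$$\Theta\simeq i\pi\sum_j(\mathbf e_+)_j^2\,k_j+{\rm const}. \tag{15}$$

This gives $\omega=1/3$ for the triplet and $1/2$ for the doublet. The constant in (12) is therefore within 3% and 8% of optimal, respectively.

Eq. (15) also shows that $S(k)\le S(0)$ cannot be assumed. For the triplet with $\Delta_2=\Delta_3=\Delta$, close to a resonance and below threshold,

$$S\propto\Big|\theta+\tfrac{\pi}{3}\big(ik-2\sqrt{\Delta-k^2}\big)\Big|^{-2},$$

where $\theta$ is the small detuning. At $\theta=-\pi\sqrt\Delta/6$ one finds $S(\sqrt\Delta)=5\,S(0)$.

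## IV. The CMB constraint versus the lepton signal

Planck requires $f_{\rm eff}\langle\sigma v\rangle/M<3.2\times10^{-28}$ cm$^3$ s$^{-1}$ GeV$^{-1}$ at 95% confidence [6]. The deposition efficiency of high-energy $e^\pm$ is $f_{\rm eff}\cong0.4$ [5]. The enhancement is saturated at recombination, so

$$\mathcal B_{\rm CMB}=b_{11}S(0)/f<26.7\,(M/{\rm TeV}). \tag{16}$$

The limit is 21 at $M=800$ GeV.

### A. Thermal relics

Inserting the thermal coupling into (12) gives

$$\mathcal B_{\rm CMB}\ge\frac{1}{\sqrt f}\Big(\frac{M}{\rm TeV}\Big)^2\Big(\frac{\rm GeV}{\nu}\Big)\times\begin{cases}301,&\text{triplet}\\234,&\text{doublet.}\end{cases} \tag{17}$$

The allowed models of ref. [4] have $M\cong800$ GeV and $f\le7$. Even at $\nu=300$ MeV they violate (16) by more than a factor of 11 (triplet) or 8 (doublet). No property of the Galaxy enters this comparison.

### B. Arbitrary coupling and abundance

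One might try a much larger $f$, or a nonthermal history. Eq. (14) is unaffected by either. Combined with (16), it limits the local boost factor to

$$\mathcal B_\odot\le\frac{18.5}{\beta}\Big(\frac{\nu}{\rm GeV}\Big)\Big(\frac{220\ {\rm km/s}}{v_0}\Big)\Big(1+3.3\,\frac{\nu^2}{k_0^2}\Big). \tag{18}$$

The $4e$ fit used in ref. [4] is centered on $\sigma v=10^{-23.1\pm0.2}$ cm$^3$/s at $M=1.1$ TeV, for $\rho_\odot=0.3$ GeV/cm$^3$ [13]. This corresponds to $\mathcal B_\odot=265$. At that mass, (18) allows the triplet at most 33.

Scaling the required cross section as $M^2$, we estimate that $\mathcal B_\odot\cong140$ is needed at 800 GeV, where $k_0=415$ MeV. The triplet results at this mass are as follows.

| $\nu$ (MeV) | 75 | 150 | 225 | 300 |
|---|---|---|---|---|
| approximate $\mu$ (MeV) | 50 | 100 | 150 | 200 |
| lower bound on $\mathcal B_{\rm CMB}$ for $f\le7$ (21 allowed) | 970 | 480 | 320 | 240 |
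| upper bound on $\mathcal B_\odot$ for any $f$ (140 needed) | 4.8 | 13 | 26 | 47 |

The limits on $\mathcal B_\odot$ for the doublet are lower by a factor of 1.4.

## V. Discussion

The window found in ref. [4] is closed, and adjusting the mass splittings cannot reopen it. The bounds (12) and (14) extend those of ref. [9] to three states and to diagonal potentials, and they include an explicit correction at finite $\nu/k_0$. For $M=800$ GeV and $\nu\lesssim200$ MeV, the triplet limit (18) is stronger than the Planck limit on a constant cross section [5,6]. For larger $\nu$ it is weaker, but it does not need the assumption $\langle S\rangle\le S(0)$.

The inequalities are theorems about eq. (5). The passage from (1) to (5) is asymptotic. It was tested numerically for two states in ref. [7], and we have not tested it for three. Gauge bosons with very different masses, and multiplets with several attractive channels, are not covered. Eq. (14) also becomes weak for $\nu\gtrsim k_0$, so it does not settle the case of GeV-scale mediators.

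The two exclusions are not equally robust. Eq. (18) concerns direct annihilation in the smooth halo, with the same ground-state fraction today as at recombination. Substructure or bound-state formation [14] would add to the local signal. Its margin at $\nu=300$ MeV could also be used up by taking $\rho_\odot=0.4$ GeV/cm$^3$ and the lower edge of the fit. None of these effects weakens the exclusion of the thermal models by (17).

## Appendix A: Matching to the interior

Describing a potential tail by its reflection amplitude is standard in atomic physics [15]. At small $r$ the potential dominates $k^2$ and $D$, so the eigenchannels of $A$ decouple. With $G=\lambda\alpha_gM$, the regular attractive solution is

$$u_+=u_+'(0)\sqrt{r/G}\;J_1(2\sqrt{Gr}).$$

At large argument this is a WKB wave. Continued to the tail, it becomes

$$u_+=u_+'(0)\,(\pi G\nu p)^{-1/2}\sin(\theta_0-\varphi).$$

The repulsive components decay inward. In the limit that defines (5), $\theta_0$ is independent of the energy.

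The Wronskian $\psi\cdot\partial_ru-\partial_r\psi\cdot u$ is constant. At large $r$, where $\psi_j\to t_je^{ik_jr}$ in the open channels, it equals $t_1$. In the WKB region it equals $u_+'(0)\sqrt{\nu/\pi G}\,(e^{-i\theta_0}+Re^{i\theta_0})$. Hence

$$S=\frac{\pi cG}{\nu}\,\frac{|t_1|^2}{|1-q|^2}.$$

Flux conservation, $\sum_{\rm open}(k_j/\nu)|t_j|^2=1-|R|^2$, gives (7).

## Appendix B: The sum rule

### 1. Solutions and their transforms

For $z\notin[0,\infty)$, the solutions of (5) that decay at $x\to+\infty$ form an $N$-dimensional space. The function $\chi=\sqrt\varphi\,\psi$ satisfies

$$\partial_\varphi^2\chi+\Big[\frac A\lambda+\frac{1/4+4z-4D}{\varphi^2}\Big]\chi=0 .$$

By the standard theory of irregular singular points [16], two solutions behave as $\mathbf e_+e^{\pm i\varphi}$, with full asymptotic series in $1/\varphi$. Of the rest, $N-1$ grow and $N-1$ decay exponentially.

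Take any solution that decays at $+\infty$ and has no growing part at $-\infty$. Then $\psi\simeq\mathbf e_+p^{-1/2}(c_-e^{-i\varphi}+c_+e^{i\varphi})$ as $x\to-\infty$. Green's identity gives

$$|c_-|^2-|c_+|^2={\rm Im}\,z\int|\psi|^2dx. \tag{B1}$$

Define $\hat\psi(s)$ with a convergence factor $e^{-\epsilon\varphi}$, $\epsilon\to0$. It is analytic for ${\rm Re}\,s>-{\rm Re}\sqrt{-z}$, and (5) becomes

$$A\hat\psi(s+1)=(D-z-s^2)\,\hat\psi(s). \tag{B2}$$

The leading asymptotic terms of $\psi$ transform into

$$2\sqrt2\,(4\lambda)^{-s}\,\Gamma(2s-\tfrac12)\sum_\pm c_\pm e^{\pm i\pi(s-1/4)}\,\mathbf e_+ . \tag{B3}$$

Write $s=\sigma+i\xi$. Each further term of the series is smaller by a power of $1/|\xi|$. After enough terms are subtracted at large $\varphi$, integration by parts makes the transform of the remainder smaller still. So (B3) governs large $|\xi|$, and $\hat\psi=O(|\xi|^{2\sigma-1})$ uniformly for bounded $\sigma$.

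For any function $g$, let $g^\sharp(s)=\overline{g(-\bar s)}$. Define

$$P(s)=\hat\psi^\sharp(s)\cdot A\hat\psi(s+1).$$

This is analytic and bounded for $-1\le\sigma\le0$. By (B3) and the reflection formula for $\Gamma$, $P\to4\pi|c_\mp|^2$ as $\xi\to\pm\infty$. On two vertical lines it is a quadratic form:

$$P(i\xi)=\hat\psi(i\xi)^\dagger(\xi^2+D-z)\,\hat\psi(i\xi), \tag{B4}$$

$$P(-\tfrac12+i\xi)=y^\dagger Ay,\qquad y=\hat\psi(\tfrac12+i\xi). \tag{B5}$$

### 2. Negative energy

For $z<0$, both (B4) and (B5) are real. The bounded harmonic function ${\rm Im}\,P$ therefore vanishes between the two lines. It follows that $P\equiv4\pi|c_-|^2$.

Thus $c_-=0$ implies $\psi=0$ for $z<0$. By (B1), the same is true for ${\rm Im}\,z>0$. The linear map from the $N$ decaying solutions to $c_-$ and the $N-1$ growing coefficients is then invertible. So the solution (6) exists, is unique, and is analytic in $z$.

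Setting $c_-=1$ proves (8). Letting ${\rm Im}\,z\to0$ in (B1) gives $|R|=1$ and $4\Theta'=\int|\psi|^2dx$ on the negative axis.

### 3. Complex energy

For ${\rm Im}\,z>0$, eq. (B4) gives ${\rm Im}\,P=-{\rm Im}\,z\,|\hat\psi|^2$ on $\sigma=0$, while ${\rm Im}\,P=0$ on $\sigma=-\frac12$. Hence ${\rm Im}\,P<0$ between these lines.

By Hopf's lemma and the Cauchy–Riemann equations, $P$ increases strictly with $\xi$ along $\sigma=-\frac12$. It starts from $4\pi|R|^2\ge0$, so it is positive there.

Apply Cauchy's theorem to $\ln P$ on a tall rectangle in this strip, and take the real part:

$$\ln|R|=\int\arg P(i\xi)\,d\xi=\int\arg\big(\xi^2+\bar\Delta(\xi)-z\big)\,d\xi .$$

Here $\bar\Delta=\hat\psi^\dagger D\hat\psi/|\hat\psi|^2$ lies in $[0,\Delta_{\max}]$. The integral converges, so $R\ne0$. The modulus of the integrand decreases with $\bar\Delta$, and $\int|\arg(\xi^2-z)|\,d\xi=2\pi\,{\rm Re}\sqrt z$. This proves (11).

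## Appendix C: The ground-state share

Take $z=-\kappa^2$ and rescale $\hat\psi$ so that $P=1$. Let $\eta(s)=(A\hat\psi(s))_1$. By (B2), $\eta(s+1)=(\kappa^2-s^2)\hat\psi_1(s)$. Define

$$F(s)=\hat\psi_1^\sharp(s)\,\eta(s+1),\qquad Z(s)=\eta^\sharp(s)\,\eta(s+1).$$

Both are analytic and bounded for $-1\le\sigma\le0$. On the imaginary axis, $F$ is the share in (9). Also define

$$n(\xi)=(\xi^2+\kappa^2)\sum_{j>1}|\hat\psi_j(i\xi)|^2\le1-F(i\xi).$$

This inequality is the only place where the splittings enter, and it uses only their sign.

**1. A bound on $\eta$.** Let $a_\perp^2=(A^2)_{11}-a^2$. On $\sigma=0$, the Cauchy–Schwarz inequality gives

$$|Z|\le aF+a_\perp\sqrt{Fn}\le aF+a_\perp\sqrt{F(1-F)}\le h. \tag{C1}$$

The same bound holds on $\sigma=-1$, because $Z(-1+i\xi)=\overline{Z(i\xi)}$. By the maximum principle it holds on the midline $\sigma=-\frac12$. There $Z=|\eta|^2$, where now $\eta=(Ay)_1$. So $|\eta|^2\le h$.

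**2. A bound on the midline.** On this line $y^\dagger Ay=1$ by (B5), and $X\equiv{\rm Re}\,F={\rm Re}(\bar y_1\eta)$. Let $\mathbf e_1$ be the ground-state basis vector. The Gram matrix of $y$, $\mathbf e_1$ and $A^{-1}\mathbf e_1$ in the metric $A$ is

$$\begin{pmatrix}1&\bar\eta&\bar y_1\\ \eta&a&1\\ y_1&1&-\gamma\end{pmatrix}.$$

It has at least one positive eigenvalue because of its first entry. It has at most one because $A$ has only one. Its determinant is therefore nonnegative:

$$2X-a|y_1|^2+\gamma|\eta|^2-1-a\gamma\ge0. \tag{C2}$$

Using $|\eta|^2\le h$ and $|y_1|^2\ge X^2/h$, we obtain $aX^2/h-2X+d\le0$. Hence $X\ge\beta$.

**3. Return to real momenta.** Since $F$ is real on $\sigma=0$, Schwarz reflection extends it to $|\sigma|\le\frac12$. The bounded harmonic function ${\rm Re}\,F$ equals $X\ge\beta$ on both edges of this strip. The minimum principle gives (9).

For $A=\sigma_x$ the three vectors are linearly dependent, so (C2) is an equality. Since $a=\gamma=0$, we get $F\equiv\frac12$.

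## Appendix D: The velocity average

### 1. General bound

The function $\Theta$ is analytic with positive imaginary part in the upper half plane, and it is real for $z<0$. By the Herglotz representation,

$${\rm Im}\,\Theta(z)={\rm Im}\,z\int_0^\infty\frac{d\rho(E)}{|E-z|^2},\qquad d\rho\ge0 .$$

A term linear in $z$ is excluded by (11). Using $|E-z|\le E+|z|$ and then (10),

$${\rm Im}\,\Theta(z)\ \ge\ {\rm Im}\,z\;\Theta'(-|z|)\ \ge\ \frac{\pi\beta\,{\rm Im}\,z}{2\sqrt{|z|}}. \tag{D1}$$

Eq. (7) implies

$$\langle S\rangle\le\frac{2\sqrt\pi\,c\lambda\alpha_gM}{k_0^3}\int_0^\infty dE\;e^{-E/k_0^2}\Big[1+2\,{\rm Re}\frac{q}{1-q}\Big].$$

The bracket is positive in the upper half plane. By Fatou's lemma, we obtain an upper bound by evaluating it at $E+i\epsilon$ and letting $\epsilon\to0$.

Rotate the contour for the second term onto the positive imaginary axis. The large arc does not contribute. Where ${\rm Re}\,z\ge|z|/2$, the Maxwell factor is exponentially small, and $q/(1-q)$ grows at most like a power by (D1). On the rest of the arc, (D1) makes $q$ exponentially small in $\sqrt{|z|}$.

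At $z=i\kappa^2$ we have $|q|\le e^{-w(\kappa)}$ for any $w(\kappa)\le2\kappa^2\Theta'(-\kappa^2)$. This proves (13) with

$$C=4\int_0^\infty\frac{\kappa\,d\kappa}{e^{w(\kappa)}-1}. \tag{D2}$$

The choice $w=\pi\beta\kappa$ gives $C=2/(3\beta^2)$. This is 2.67 for $\sigma_x$ and 3.11 for the doublet.

### 2. Triplet model

For the triplet we improve the constant by keeping the excited-state contribution to $\Theta'$.

A bounded harmonic function on a strip of unit width, with equal values on the two edges, is given on the central line by convolution with $K(\xi)={\rm sech}\,\pi\xi$. Therefore $F=K*X$ and $|\eta|^2=K*{\rm Re}\,Z(i\xi)$. Eq. (C2) reads $X\ge\frac12-\frac14|\eta|^2$, and (C1) gives $|Z|\le\sqrt{2n}$. So

$$F\ge\tfrac12-\tfrac{\sqrt2}{4}\,K*K*\sqrt n .$$

Let $\ell=\kappa/[\pi(\xi^2+\kappa^2)]$ and $\ell_2=K*K*\ell$. Completing the square in $\sqrt n$,

$$\frac{2\kappa}{\pi}\Theta'(-\kappa^2)=\int\ell\,(F+n)\,d\xi\ \ge\ \frac12-\frac1{32}\int\frac{\ell_2^2}{\ell}\,d\xi .$$

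The Fourier transform of $\ell_2$ is $e^{-\kappa|t|}\,{\rm sech}^2(t/2)$. By Parseval's theorem,

$$\int\frac{\ell_2^2}{\ell}\,d\xi=1+\frac1\kappa\int_0^\infty e^{-2\kappa t}\Big(\frac{d}{dt}\,{\rm sech}^2\frac t2\Big)^2dt\ \le\ 1+\frac{4}{15\kappa}.$$

We may therefore take $w=\pi\max\big(\beta\kappa,\ \frac{15}{32}\kappa-\frac1{120}\big)$. Its inverse is $\kappa=\frac{32}{15\pi}(w+m)$, with $m=\min(0.4502\,w,\ \pi/120)$. Integrating (D2) by parts,

$$C=2\Big(\frac{32}{15\pi}\Big)^2\int_0^\infty\frac{(w+m)^2\,dw}{4\sinh^2(w/2)} .$$

The $w^2$ term contributes $\pi^2/3$ to the integral. The two branches of $m$ meet at $w_0=0.0581$. Below $w_0$, the remaining terms contribute at most $(1.4502^2-1)w_0<0.065$. Above $w_0$, where $m=\pi/120$, they contribute

$$\frac{2mw_0+m^2}{e^{w_0}-1}-2m\ln(1-e^{-w_0})<0.213 .$$

Adding these gives $C<3.3$.
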